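\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The limit of the resonance method]{The exact limit of the resonance method for the\\ Riemann zeta-function and its argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{abstract}
The largest known values of $\log|\zeta(\tfrac12+it)|$ and of $S(t)$ up to height $T$ have order $V(T)=(\log T\log\log\log T/\log\log T)^{1/2}$, which is smaller than the conjectured order. They come from the orthogonality and the positivity of the averages of $(m/n)^{it}$. We determine how far these two properties can lead, whatever use is made of them. We construct a random completely multiplicative function that has both properties in a strong form, and whose prime sums never exceed the bound of de la Bret\`eche and Tenenbaum, including its constant. The analogues of the iterates $S_n(t)$ never exceed the order found by Chirre and Mahatab. We also show that, for a non-principal Dirichlet $L$-function, the same properties cannot even produce the factor $(\log\log\log T)^{1/2}$. The main tool is a sharp uncertainty principle in $L^1$ on a torus of large dimension.
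\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the extremal problem that lies behind the omega results for the Riemann zeta-function on the critical line. We write $\log_2T=\log\log T$, $\log_3T=\log\log\log T$ and
$$
V(T)=\bigg(\frac{\log T\,\log_3T}{\log_2T}\bigg)^{1/2}.
$$

\subsection{Large values on the critical line}
Let $S_0(t)=S(t)=\frac1\pi\arg\zeta(\tfrac12+it)$, and let $S_n(t)$ be its $n$-th iterated integral, normalized as in \cite{CM2}. Then $\pi S_n(t)$ has the formal expansion
\begin{equation}\label{formal}
\im\Bigg\{i^n\sum_{m\geq2}\frac{\Lambda(m)}{(\log m)^{n+1}\,m^{1/2+it}}\Bigg\},
\end{equation}
and under the Riemann hypothesis (RH) suitable local averages of $\pi S_n$ are given by smooth truncations of this series.

Montgomery \cite{M} proved under RH that $S(t)=\Omega_\pm((\log t/\log_2t)^{1/2})$. Soundararajan's resonance method \cite{S1} gives this order for $\log|\zeta(\tfrac12+it)|$ and applies to very general $L$-functions. Following work of Aistleitner \cite{A}, Bondarenko and Seip \cite{BS1,BS2} used long resonators to gain a factor $(\log_3T)^{1/2}$. The best leading constant is due to de la Bret\`eche and Tenenbaum \cite{BT}: for $0\leq\beta<1$,
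\begin{equation}\label{BT}
\max_{T^\beta\leq t\leq T}\log|\zeta(\tfrac12+it)|\geq\big(\sqrt{2(1-\beta)}+o(1)\big)V(T).
\end{equation}
For the argument one has, under RH and for $0<\beta<1$,
\begin{equation}\label{CM}
\max_{T^\beta\leq t\leq T}\pm S_n(t)\gg\frac{V(T)}{(\log_2T)^n}.
\end{equation}
Chirre and Mahatab \cite{CM1,CM2} obtained both signs for even $n$ and one sign for odd $n$, and Zhao \cite{Z} supplied the remaining sign.

Two questions remain. Farmer, Gonek and Hughes \cite{FGH} conjecture that the true order for $\log|\zeta|$ and $S$ is $(\log T\log_2T)^{1/2}$. Can a better use of the method move \eqref{BT} and \eqref{CM} towards this? And can the gain of Bondarenko and Seip be extended to $L$-functions whose coefficients are not positive (see \cite[Section 7]{S2} and \cite{BDHHS})? We show that the answer to both is no, in a precise sense.

\subsection{Orthogonality and positivity}
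By a \emph{model} we mean a random completely multiplicative function $f$ with values in the unit circle $\T$. The variables $f(p)$ need not be independent. We extend $f$ to the positive rationals by $f(m/n)=f(m)\overline{f(n)}$, and we consider the following conditions.
\begin{align*}
&\mathrm{O}(N): && \E f(m/n)=0 && \text{for all distinct integers } m,n\leq N.\\
&\mathrm{P}(N): && \re\E f(r)\geq-1/N && \text{for all rationals } r>0.\\
&\mathrm{C}(N): && |\E f(r)|\leq1/N && \text{for all rationals } r>0,\ r\neq1.
\end{align*}
The cancellation condition $\mathrm C(N)$ implies the positivity condition $\mathrm P(N)$.

The basic example is $f(n)=n^{-it}$, where $t$ is chosen in $T^\beta\leq|t|\leq T$ with density proportional to $\Phi(t\log T/T)$, and $\Phi(x)=e^{-x^2/2}$. Here
$$
\E f(r)=\Phi\bigg(\frac{T\log r}{\log T}\bigg)+O\big(T^{\beta-1}\log T\big).
$$
The first term is negligible when $r=m/n\neq1$ and $m,n\leq T^{1-\eps}$. This approximate orthogonality is the input for short resonators. For larger $m$ and $n$ we have little control over how often the first term is large, but we know its sign. Thus $\mathrm P(N)$ holds with $N=T^{1-\beta+o(1)}$, and this is the input for long resonators.\footnote{\,\,\, In \cite{BS1,BS2,BT} nearby frequencies are also merged, in order to bound the norm of the resonator. Theorem \ref{lower} shows that for prime sums this step is not needed.} The right-hand side of \eqref{BT} is $(\sqrt2+o(1))V(N)$ for this value of $N$.

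An argument that uses only such information about the averages $\E f(r)$ applies to every model with that information. This is so whether it uses resonators, high moments, products of shifts or weights that change sign. To bound what all these arguments can prove, it is enough to construct one model without large values.

\subsection{Main results}

\begin{theorem}\label{main}
Let $A\geq1$ and $\eps>0$ be fixed, and let $N$ be sufficiently large. Let $\mc C$ be any collection of at most $\exp(\log N/(\log_2N)^4)$ complex sequences $c=(c_p)$ with $|c_p|\leq1$. Then there is a model $f$ satisfying $\mathrm O(N^A)$ and $\mathrm C(N)$ such that, with probability one,
$$
\Bigg|\sum_{p\leq N^A}\frac{c_pf(p)}{\sqrt p}\Bigg|\leq\big(\sqrt2+\eps\big)V(N)\qquad\text{for all }c\in\mc C.
$$
\end{theorem}

Orthogonality holds here exactly, and up to an arbitrary power of $N$. The collection $\mc C$ is large enough to include many shifts, twists and truncations at once. We put
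$$
Y=\exp\big(\log N/(\log_2N)^5\big).
$$
The constant $\sqrt2$ cannot be lowered, even if we ask only for positivity.

\begin{theorem}\label{lower}
Let $\eps>0$ be fixed, let $N$ be sufficiently large and let $(\log N)^2\leq X\leq Y$. If $f$ is any model satisfying $\mathrm P(N)$, then with positive probability
$$
\re\sum_{p\leq X}\frac{f(p)}{\sqrt p}\geq\big(\sqrt2-\eps\big)V(N).
$$
If $f$ satisfies $\mathrm C(N)$, the same holds with $c_pf(p)$ in place of $f(p)$, for any given $c_p\in\T$.
\end{theorem}

Theorem \ref{lower} is the argument of \cite{BS1,BT} in abstract form, and the new part of this pair of results is Theorem \ref{main}. Together they give
$$
\inf_f\ \operatorname{ess\,sup}\ \re\sum_{p\leq X}\frac{f(p)}{\sqrt p}\sim\sqrt2\,V(N),
$$
both when $f$ runs over the models with $\mathrm P(N)$ and when it runs over those with $\mathrm O(N^A)$ and $\mathrm C(N)$.

For $0<\beta<1$ and $T^\beta\leq t\leq T$ we have $\zeta(\tfrac12+it)=\sum_m m^{-1/2-it}e^{-m/T^2}+o(1)$. In view of this and of \eqref{formal}, the next result concerns the zeta-function of the model and the iterates of its argument.

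\begin{corollary}\label{zeta}
Let $A\geq1$, $\eps>0$ and an integer $n\geq0$ be fixed, and let $N$ be sufficiently large. There is a model $f$ satisfying $\mathrm O(N^A)$ and $\mathrm C(N)$ such that, with probability one and for all $|u|\leq Y$,
\begin{align}
\Bigg|\sum_{m\geq1}\frac{f(m)\,e^{-m/x}}{m^{1/2+iu}}\Bigg|&\leq\exp\Big(\big(\sqrt2+\eps\big)V(N)\Big) &&\text{for }1\leq x\leq N^A,\label{zeta1}\\
\Bigg|\sum_{2\leq m\leq X}\frac{\Lambda(m)f(m)}{(\log m)^{n+1}\,m^{\sigma+iu}}\Bigg|&\leq\big(\sqrt2+\eps\big)\frac{V(N)}{(\log_2N)^n} &&\text{for }\sigma\geq\tfrac12,\ X\leq Y.\label{zeta2}
\end{align}
\end{corollary}

Hence orthogonality and positivity cannot improve the order in \eqref{CM} for any $n$. In \eqref{BT} they cannot improve the order, the constant, or the dependence on $\beta$.

The conjecture in \cite{FGH} is derived by treating the values at different heights as independent. For $N$ independent and uniform choices of all the $f(p)$, the largest of the sums over $p\leq\exp(\sqrt{\log N})$ is about $(\frac12\log N\log_2N)^{1/2}$. Square-root cancellation is not a substitute for this independence.

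\begin{corollary}\label{heights}
Let $\eps>0$ be fixed and let $N$ be a sufficiently large integer. There are real numbers $t_1,\dots,t_N$ such that
$$
\Bigg|\sum_{k=1}^N\Big(\frac mn\Big)^{it_k}\Bigg|\leq N^{1/2+\eps}\ \text{ for all distinct }m,n\leq e^Y,
\qquad\text{and}\qquad
\max_{k\leq N}\ \max_{X\leq Y}\Bigg|\sum_{p\leq X}\frac1{p^{1/2+it_k}}\Bigg|\leq(1+\eps)V(N).
$$
\end{corollary}

Our last result answers the second question. For a twisted sum, positivity adds nothing to the order given by short resonators.

\begin{theorem}\label{twist}
Let $\chi$ be a fixed non-principal Dirichlet character, and assume the Riemann hypothesis for $L(s,\chi)$. For sufficiently large $N$ there is a model $f$ satisfying $\mathrm O(N)$ and $\mathrm P(N)$ such that, with probability one,
$$
\sum_{p\leq X}\frac{\chi(p)f(p)}{p^{1/2+iu}}\ll\bigg(\frac{\log N}{\log_2N}\bigg)^{1/2}
$$
for all $X\leq Y$ and $|u|\leq\exp((\log N)^{1/8})$. The implied constant is not random.
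\end{theorem}

We stress what is not proved. We do not improve \eqref{BT} or \eqref{CM} for $\zeta(s)$ itself, and our results are not evidence against the conjecture in \cite{FGH}. They show that progress needs information of another kind, for example on the spacing of smooth numbers, or a non-linear use of the additive structure of the set of heights.

\subsection{Related work}
The upper bounds for GCD sums in \cite{BT} show that \eqref{BT} cannot be improved by a better choice of the resonator $R$ in the usual argument with the weight $|R|^2$. They say nothing about other ways of using positivity.

The problem of finding the best way is an analogue of Delsarte's linear program for codes \cite{D}. In this analogy the long resonator corresponds to the bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}, and the conjecture in \cite{FGH} to the Gilbert--Varshamov bound. For codes, the limits of the linear program were studied by Navon and Samorodnitsky \cite{NS} and recently by Salmon \cite{Sa}. The result closest to Theorem \ref{main} is due to Derksen, Ivanov, Lee and Viola \cite[Theorem 6]{DILV}. They construct distributions on $\{-1,1\}^d$ with bias $(Ck/d)^k$ on which the sum of the coordinates is at most $21\sqrt{kd}$ in absolute value.

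In those problems all coordinates have the same weight, and symmetry reduces matters to one variable. Here the factor $(\log_3N)^{1/2}$ comes from about $\log_3N$ different ranges of primes. Treating these ranges separately would lose a further factor $(\log_3N)^{1/2}$, and the collection $\mc C$ leaves no symmetry to use.

\subsection{Sketch of the proof}
By duality, Theorem \ref{main} amounts to the following statement. A trigonometric polynomial in the variables $f(p)$, whose coefficients have total mass at most $N$ times its $L^1$ norm, cannot concentrate where a prime sum is large. We first smooth the polynomial, so that it remains bounded in a thin complex strip; smoothing by noise is also used in \cite{DILV}. We then move the set of large values towards the bulk of the torus by a family of diffeomorphisms with large Jacobian. This family depends holomorphically on one complex parameter, and each range of primes oscillates at its own frequency. The three-lines theorem then gives an inequality in which all the ranges share the same budget $\log N$. This inequality, Lemma \ref{threelines}, is in the spirit of the infinite-finite range inequalities of Mhaskar and Saff \cite{MS}.

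\smallskip

Throughout the paper we use the notation
$$
L=\log N,\qquad \ell=\log L,\qquad j(p)=\log\frac{p}{L\ell},
$$
so that $V(N)=(L\log\ell/\ell)^{1/2}$. Implied constants may depend on $A$, $\eps$, $n$ and $\chi$. By the prime number theorem, if $1\leq a<b$ and $g$ is positive and decreasing, then
\begin{equation}\label{pnt}
\sum_{a<j(p)\leq b}\frac{g(j(p))}{p}=\int_a^b\frac{g(y)}{y+\ell+\log\ell}\,\d y+O\bigg(\frac{g(a)}{\ell^2}\bigg).
\end{equation}

\section{An uncertainty principle}

Let $\mc P$ be a finite set of primes. We write the points of $\T^{\mc P}$ as $z=(e^{i\theta_p})$, and we take integrals and norms with respect to the Haar probability measure. For $r=\prod_{p\in\mc P}p^{k_p}$ we put $z(r)=\prod z_p^{k_p}$. A trigonometric polynomial is a finite sum $F=\sum_r\widehat F(r)z(r)$, so that its mean value is $\widehat F(1)$. We also regard it as an entire function of $\theta$.

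\begin{lemma}\label{threelines}
Let $0<\delta_p\leq1$, and let $H$ be a trigonometric polynomial such that $|H(\theta)|\leq K$ whenever $|\im\theta_p|\leq\delta_p$ for all $p$. Let $\mc P_b$ be disjoint subsets of $\mc P$. Suppose that $a_p\geq0$ and $x_b,v_b,J_b>0$ satisfy
\begin{equation}\label{small}
\sum_{p\in\mc P_b}a_p^2\leq v_b\qquad\text{and}\qquad\frac{x_b}{v_b}\,a_p\,e^{J_b}\leq\frac{\delta_p}{100}\quad\text{for }p\in\mc P_b.
\end{equation}
Let $E$ be the set on which $\sum_{p\in\mc P_b}a_p\cos\theta_p\geq x_b$ for every $b$. Then, for $0<\eta<1$,
$$
\int_E|H|\leq\|H\|_1^{1-\eta}K^\eta\exp\Bigg(-\sum_b\frac{x_b^2}{v_b}\big(\tanh(\eta J_b)-\eta\big)\Bigg).
$$
\end{lemma}

\begin{proof}
For complex $s$ with $|s|\leq1/50$ and for $-\pi\leq\theta\leq\pi$, define
$$
I(s)=\frac1{2\pi}\int_{-\pi}^\pi e^{2s\cos y}\,\d y=\sum_{k\geq0}\frac{s^{2k}}{(k!)^2},\qquad
\phi_s(\theta)=\frac1{I(s)}\int_0^\theta e^{2s\cos y}\,\d y.
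$$
We have $|\phi_s'(\theta)-1|\leq3|s|$, and hence $|\phi_s(\theta)-\theta|\leq10|s|$. For real $s$ the map $\phi_s$ is an increasing diffeomorphism of $[-\pi,\pi]$, and $I(s)\leq e^{s^2}$ gives
\begin{equation}\label{jac}
\phi_s'(\theta)\geq\exp\big(2s\cos\theta-s^2\big).
\end{equation}

Put $q_b=x_b^2/v_b$. In the strip $0\leq\im w\leq1$ define
$$
s_b(w)=\frac{x_b}{v_b}\bigg(1-\frac{\cos(J_bw)}{\cosh(\eta J_b)}\bigg),\qquad
\psi(w)=\sum_bq_b\bigg(1-\frac{1+e^{2iJ_bw}}{2\cosh^2(\eta J_b)}\bigg).
$$
Let $\Theta_w(\theta)$ have coordinates $\phi_{a_ps_b(w)}(\theta_p)$ for $p\in\mc P_b$, and $\theta_p$ for the other primes. By \eqref{small} we have $|a_ps_b(w)|\leq\delta_p/50$, so $|H(\Theta_w(\theta))|\leq K$. Choose a measurable function $\omega$ of modulus one with $\omega H=|H|$ on the torus, and set
$$
g(w)=\int_E\omega(\theta)\,H(\Theta_w(\theta)).
$$
Then $g$ is continuous in the closed strip, holomorphic inside, and bounded by $K$. Since $s_b(i\eta)=0$, we have $g(i\eta)=\int_E|H|$.

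Suppose that $w$ is real. Then $s_b(w)\geq0$, and by \eqref{jac} the logarithm of the Jacobian of $\Theta_w$ at any point of $E$ is at least
$$
\sum_b\big(2s_b(w)x_b-s_b(w)^2v_b\big)=\sum_bq_b\bigg(1-\frac{\cos^2(J_bw)}{\cosh^2(\eta J_b)}\bigg)=\re\psi(w).
$$
A change of variables therefore gives $|g(w)e^{\psi(w)}|\leq\|H\|_1$ on the real line. In the whole strip we have $\re(1+e^{2iJ_bw})\geq0$, so that $|g(w)e^{\psi(w)}|\leq K\exp(\sum_bq_b)$. By Hadamard's three-lines theorem,
$$
e^{\psi(i\eta)}\int_E|H|\leq\|H\|_1^{1-\eta}K^\eta\exp\Big(\eta\sum_bq_b\Big).
$$
Finally, $1-(1+e^{-2y})/(2\cosh^2y)=\tanh y$, so $\psi(i\eta)=\sum_bq_b\tanh(\eta J_b)$.
\end{proof}

We now fix the setting for the rest of this section and for the next one. Let $A\geq1$ and $0<\eps\leq1/100$ be fixed, let $N$ be sufficiently large, and put
$$
j_0=\frac{10+\log A}{\eps},\qquad\delta_p=e^{-\eps j(p)}.
$$
Let $\mc P$ be any set of primes $p\leq N^A$ with $j(p)>j_0$. Let $\mc C$ be as in Theorem \ref{main}, and let $M$ satisfy
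\begin{equation}\label{rangeM}
\frac{L\log\ell}{\ell}\leq\log M\leq32AL.
\end{equation}
All estimates will be uniform in $\mc P$, $\mc C$ and $M$. We write
$$
D_c(z)=\sum_{p\in\mc P}\frac{c_pz_p}{\sqrt p},\qquad W=\sum_{p\in\mc P}\frac1{p\,j(p)},\qquad
U(\kappa)=(1+5\eps)\sqrt{2W\log M}+\kappa\sqrt{\frac{\log M}{\ell}}.
$$

\begin{proposition}\label{uncertainty}
There is a constant $\kappa_1=\kappa_1(A,\eps)$ with the following property. Let $\mc B$ be the set on which $|D_c|>U(\kappa_1)$ for some $c\in\mc C$. If $H$ is a trigonometric polynomial with $|H|\leq K$ for $|\im\theta_p|\leq\delta_p$, then
$$
\int_{\mc B}|H|\leq\frac14\bigg(\|H\|_1+\frac K{8M}\bigg).
$$
\end{proposition}

\begin{proof}
Put $j_b=j_0(1+\eps)^b$, and split $\mc P$ into the sets
$$
\mc P_b=\{p\in\mc P:\ j_b<j(p)\leq j_{b+1}\},\qquad0\leq b<k,
$$
where $k\ll\ell$. We choose
$$
v_b=\frac1\ell+\sum_{p\in\mc P_b}\frac1p,\qquad J_b=\big(\tfrac12-2\eps\big)j_b,\qquad\eta=\frac1{\ell^2},\qquad
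\lambda_b=\frac{\tanh(\eta J_b)}{\eta}-1,\qquad Q=(1+\eps)\log M.
$$
From $\coth y\leq1+1/y$ we get $1/(\lambda_b+1)\leq1/J_b+\eta\leq\eps/2$. Hence $\lambda_b\geq1/\eps$ and $1/\lambda_b\leq(1+\eps)(1/J_b+\eta)$. Since $\sum_b1/J_b\ll1$ and $\sum_bv_b\ll\ell$, it follows that
$$
\Sigma:=\sum_b\frac{v_b}{\lambda_b}\leq\frac{2(1+\eps)^2}{1-4\eps}\,W+O\bigg(\frac1\ell\bigg).
$$
We have $(1+\eps)^{5/2}(1-4\eps)^{-1/2}\leq1+5\eps$, so we can fix $\kappa_1$ such that
$$
U(\kappa_1)\geq(1+\eps)\big(\sqrt{Q\Sigma}+k\big).
$$

Choose $O(1)$ equally spaced numbers $\xi\in\T$ such that every complex number $D$ satisfies $(1+\eps)\re(\xi D)\geq|D|$ for one of them. Let $z\in\mc B$. Then for some $c$ and $\xi$ the numbers
$$
X_b=\re\sum_{p\in\mc P_b}\frac{\xi c_pz_p}{\sqrt p}
$$
have sum at least $\sqrt{Q\Sigma}+k$. Define the non-negative integers
$$
x_b=\min\Big\{\big\lfloor\max(X_b,0)\big\rfloor,\ \big\lceil\sqrt{Qv_b}\,\big\rceil\Big\}.
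$$
Then $X_b\geq x_b$ whenever $x_b>0$, and we claim that
\begin{equation}\label{box}
\frac{x_b^2}{v_b}\leq4Q\ \text{ for all }b,\qquad\sum_b\lambda_b\frac{x_b^2}{v_b}\geq Q.
\end{equation}
The first inequality holds because $Qv_b\geq1$. The second is clear if some $x_b$ equals $\lceil\sqrt{Qv_b}\rceil$. Otherwise $\sum_bx_b\geq\sqrt{Q\Sigma}$, and it follows from the Cauchy--Schwarz inequality.

Thus $\mc B$ is covered by the sets
$$
E=\{z:\ X_b\geq x_b\text{ for all }b\text{ with }x_b>0\},
$$
indexed by $c$, $\xi$ and the integer vectors $(x_b)$ satisfying \eqref{box}. Since each $x_b$ is at most $L$, there are at most $\exp(L/\ell^4+O(\ell^2))$ such sets.

After a real translation of $\theta$, each $E$ has the form considered in Lemma \ref{threelines}, with $a_p=|c_p|/\sqrt p$. We check \eqref{small}. Since $4Q\leq144AL$ and $v_b\geq1/\ell$, we have $x_b/v_b\leq12\sqrt{AL\ell}$. Therefore, for $p\in\mc P_b$,
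$$
\frac{x_b}{v_b}\,a_p\,e^{J_b}\leq12\sqrt A\,e^{J_b-j(p)/2}\leq12\sqrt A\,e^{-2\eps j(p)}\leq\frac{\delta_p}{100},
$$
by the choice of $j_0$. Lemma \ref{threelines} and \eqref{box} now give
$$
\int_E|H|\leq\|H\|_1^{1-\eta}K^\eta M^{-(1+\eps)\eta}\leq2M^{-\eps\eta}\bigg(\|H\|_1+\frac K{8M}\bigg).
$$
By \eqref{rangeM} we have $M^{-\eps\eta}\leq\exp(-L/\ell^3)$. Summing over the sets $E$ completes the proof.
\end{proof}

\section{The models}

We keep the setting of the previous section. Let $\mc R=\mc R(\mc P)$ be the set of rationals $m/n\neq1$, where $m,n\leq N^A$ have all their prime factors in $\mc P$.

\begin{proposition}\label{construction}
There is a constant $\kappa_2=\kappa_2(A,\eps)$ with the following property. Suppose that $|\mc R|\leq M^{1/2}$, and let $0\leq\tau\leq1/M$. Then there is a probability measure $\nu$ supported on
$$
G=\big\{z\in\T^{\mc P}:\ |D_c(z)|\leq U(\kappa_2)\text{ for all }c\in\mc C\big\}
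$$
such that
$$
\int z(r)\,\d\nu=-\tau\quad\text{for }r\in\mc R,\qquad\qquad\bigg|\int z(r)\,\d\nu\bigg|\leq\frac1M\quad\text{for all }r\neq1.
$$
\end{proposition}

\begin{proof}
We first prove a dual statement. Let $F$ be a real trigonometric polynomial with $F\leq0$ on $G$, and put
$$
K_0=\sum_{r\in\mc R}|\widehat F(r)|,\qquad K_1=\sum_{r\notin\mc R\cup\{1\}}|\widehat F(r)|,\qquad K=|\widehat F(1)|+K_0+K_1.
$$
We claim that
\begin{equation}\label{dual}
\widehat F(1)\leq\frac{K_1-K_0}{M}.
\end{equation}

Let $\omega_p$ be independent random points of $\T$, distributed according to Poisson kernels, with $\E\,\omega_p^k=e^{-\delta_p|k|}$. Put $H(z)=\E F(z\omega)$. For $r=\prod p^{k_p}$ we have
\begin{equation}\label{poisson}
\widehat H(r)=\widehat F(r)\exp\Big(-\sum_p\delta_p|k_p|\Big).
\end{equation}
In particular $|H|\leq K$ for $|\im\theta_p|\leq\delta_p$. Let $\mc B$ be the set in Proposition \ref{uncertainty} for the sequences $(c_pe^{-\delta_p})$ with $c\in\mc C$.

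If $z\notin\mc B$, then $D_c(z\omega)$ has mean at most $U(\kappa_1)$ in modulus. It differs from its mean by a sum of independent centered terms. Each of these is bounded by $2/\sqrt{L\ell}$, and by \eqref{pnt} their total variance is at most $\sum_{p\in\mc P}2\delta_p/p\ll1/\ell$. By Bernstein's inequality, applied to the real and imaginary parts, the difference exceeds $y$ in modulus with probability at most
$$
4\exp\bigg(-\frac{c_0\,y^2}{1/\ell+y/\sqrt{L\ell}}\bigg),
$$
where $c_0=c_0(\eps)>0$. We take $y=(\kappa_2-\kappa_1)\sqrt{\log M/\ell}$. Since $\log M\ll L$, this probability is at most $M^{-3}$ if $\kappa_2$ is a large enough constant. As $|\mc C|\leq M$, the point $z\omega$ lies outside $G$ with probability at most $1/(8M)$. Consequently
$$
H(z)\leq\frac K{8M}\qquad\text{for }z\notin\mc B.
$$
Writing $H^+=\max(H,0)$ and using Proposition \ref{uncertainty}, we obtain
\begin{equation}\label{mean}
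\widehat F(1)=2\int H^+-\|H\|_1\leq\frac K{4M}+\frac12\bigg(\|H\|_1+\frac K{8M}\bigg)-\|H\|_1\leq\frac K{2M}-\frac{\|H\|_1}2.
\end{equation}
All the primes in $\mc P$ exceed $L$, so $\sum_p|k_p|\leq2AL/\ell$ for $r\in\mc R$. By \eqref{poisson} and \eqref{rangeM},
$$
|\widehat F(1)|+K_0\leq\big(M^{1/2}+1\big)e^{2AL/\ell}\,\|H\|_1\leq\frac M3\|H\|_1.
$$
Inserting this in \eqref{mean} gives $\widehat F(1)\leq K_1/(2M)-K_0/M$, which proves \eqref{dual}. Taking $F=1$ shows in particular that $G$ is not empty.

Now let $\mc S\supset\mc R$ be a finite set of rationals $r\neq1$ composed of primes in $\mc P$, closed under inversion. In the real vector space of families $(y_r)_{r\in\mc S}$ with $y_{1/r}=\overline{y_r}$, consider two compact convex sets. The first consists of the moment vectors $(\int z(r)\,\d\nu)_r$ of the probability measures $\nu$ on $G$. The second is defined by $y_r=-\tau$ for $r\in\mc R$, and $|y_r|\leq1/M$ for the other $r$.

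If these sets were disjoint, a linear functional would separate them strictly. We could then find a real trigonometric polynomial $F$, with frequencies in $\mc S\cup\{1\}$, such that $\max_GF=0$ and $\widehat F(1)+\sum_{r\in\mc S}\widehat F(r)y_r>0$ throughout the second set. Minimizing over that set, we would get
$$
\widehat F(1)>\tau\sum_{r\in\mc R}\widehat F(r)+\frac{K_1}M\geq\frac{K_1-K_0}M,
$$
contrary to \eqref{dual}. Hence some probability measure on $G$ satisfies the required conditions for all $r\in\mc S$. The proposition follows by weak-$*$ compactness.
\end{proof}

To apply Proposition \ref{construction} we need a bound for $|\mc R|$. We always have $|\mc R|\leq N^{2A}$, so $M=N^{4A}$ is admissible. For small primes we can do better.

\begin{lemma}\label{count}
Let $\log\ell\leq J\leq2\ell$, and suppose that $j(p)\leq J$ for all $p\in\mc P$. Then $M=\exp(16AJL/\ell)$ satisfies \eqref{rangeM}, and $|\mc R|\leq M^{1/2}$.
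\end{lemma}

\begin{proof}
The first assertion is clear. There are $d\leq e^JL\ell$ primes in $\mc P$, and an integer $m\leq N^A$ composed of them has at most $h=\lfloor AL/\ell\rfloor$ prime factors. The number of such integers is at most
$$
\binom{d+h}{h}\leq\bigg(\frac{e(d+h)}h\bigg)^h\leq\big(e^J\ell^3\big)^h\leq\exp(4AJL/\ell),
$$
and $|\mc R|$ is at most the square of this.
\end{proof}

In both constructions below, the values $f(p)$ with $j(p)\leq j_0$ or $p>N^A$ are uniform on $\T$, and independent of each other and of everything else. The first of these ranges is negligible, since
\begin{equation}\label{trivial}
\sum_{j(p)\leq j_0}\frac1{\sqrt p}\ll\sqrt{\frac L\ell}=o(V(N)).
\end{equation}

\section{Proof of Theorem \ref{main}}

We may assume that $\eps\leq1/100$. Let $J=\ell/(16A)$, and split the remaining primes into
$$
\mc P'=\{p:\ j_0<j(p)\leq J\},\qquad\mc P''=\{p\leq N^A:\ j(p)>J\}.
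$$

For $\mc P'$, Lemma \ref{count} allows us to apply Proposition \ref{construction} with $M=N$ and $\tau=0$. By \eqref{pnt} we have $W=(\log\ell+O(1))/\ell$, and hence
$$
U(\kappa_2)=(1+5\eps+o(1))\sqrt2\,V(N).
$$
For $\mc P''$ we apply the proposition with $M=N^{4A}$ and $\tau=0$. Now \eqref{pnt} gives $W\ll1/\ell$, so that $U(\kappa_2)\ll\sqrt{L/\ell}$.

Let $(f(p))_{p\in\mc P'}$ and $(f(p))_{p\in\mc P''}$ be independent, with the two laws just obtained. Every rational $r\neq1$ is the product of its parts supported on $\mc P'$, on $\mc P''$ and on the other primes, and $\E f(r)$ is the product of the three corresponding expectations. At least one part differs from $1$, and its expectation has modulus at most $1/N$. This gives $\mathrm C(N)$. If $r=m/n$ with $m,n\leq N^A$, that expectation is zero, which gives $\mathrm O(N^A)$.

Finally, by \eqref{trivial}, with probability one we have
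$$
\Bigg|\sum_{p\leq N^A}\frac{c_pf(p)}{\sqrt p}\Bigg|\leq(1+5\eps+o(1))\sqrt2\,V(N)
$$
for all $c\in\mc C$. Replacing $\eps$ by $\eps/10$ completes the proof. \qed

\section{Proof of Theorem \ref{lower}}

We may assume that $\eps$ is small. We work on the torus indexed by the primes $p\leq X$, and we put $P(z)=\re\sum_{p\leq X}z_p/\sqrt p$. This polynomial has non-negative coefficients.

\subsection{The resonator}
We use weights of the type introduced in \cite{BS1}, in a symmetric form suggested by \cite{BT}. For $1<j(p)\leq\ell/2$ let
$$
\rho_p=\frac{\gamma}{\sqrt p\,j(p)},\qquad\alpha_p=\big(1-2\rho_p^2\big)^{1/2},\qquad\text{where }\ \gamma^2=\frac{(1-2\eps)L\ell}{2\log\ell}.
$$
These primes are at most $L^2\leq X$, and $\rho_p=o(1)$ uniformly. Define
$$
R_0(z)=\prod_{1<j(p)\leq\ell/2}\big(\alpha_p+\rho_p(z_p+\overline{z_p})\big).
$$
Then $|R_0|^2$ is a probability density under which the $z_p$ are independent. By \eqref{pnt}, the mean of $P$ under this density is
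$$
\mu:=\langle PR_0,R_0\rangle=\sum_p\frac{2\alpha_p\rho_p}{\sqrt p}=\big(\sqrt{2(1-2\eps)}+o(1)\big)V(N).
$$
Its variance is at most $\sum_{p\leq X}1/p\ll\ell$, so $\|PR_0\|_2\ll\mu$.

The numbers $\widehat R_0(r)^2$ form a probability distribution on the rationals, under which $-\log\widehat R_0(r)^2$ is a sum of independent terms, one for each prime. We have $\log(1/\rho_p^2)=j(p)+2\log j(p)+\log\log\ell+O(1)$. By \eqref{pnt}, the mean of this sum is
$$
\sum_p2\rho_p^2\Big(\log\frac1{\rho_p^2}+O(1)\Big)=(1-2\eps+o(1))L,
$$
and its variance is $O(L\ell)$. Let $\mc M$ be the set of $r$ with $\widehat R_0(r)^2\geq N^{\eps-1}$, so that $|\mc M|\leq N^{1-\eps}$. Write $R_0=R_1+R_2$, where $R_1$ collects the terms with $r\in\mc M$. Chebyshev's inequality gives $\|R_2\|_2=o(1)$. Since $\langle PR_2,R_2\rangle\geq0$, we obtain
\begin{equation}\label{rayleigh}
\langle PR_1,R_1\rangle\geq\mu-2\|PR_0\|_2\|R_2\|_2=(1-o(1))\mu.
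\end{equation}

\subsection{The use of positivity}
This step is borrowed from the spectral proofs of the bounds for codes (see \cite{FT,NS}). The matrix $(\widehat P(r/r'))_{r,r'\in\mc M}$ is symmetric and has non-negative entries. By \eqref{rayleigh}, its largest eigenvalue $\lambda$ is at least $(1-o(1))\mu$. Let $R$ be the polynomial whose coefficients form a non-negative unit eigenvector for $\lambda$.

The coefficients of $(P-\lambda)R$ vanish on $\mc M$ and are non-negative elsewhere. Hence
$$
F=(P-\lambda+1)|R|^2
$$
has non-negative coefficients, and $\widehat F(1)\geq1$. Their sum is the value of $F$ at $z=(1,\dots,1)$, which is at most $(2\sqrt X+1)|\mc M|$. If $f$ satisfies $\mathrm P(N)$, it follows that
$$
\E F(f)\geq1-(2\sqrt X+1)N^{-\eps}>0.
$$
So $P(f)>\lambda-1$ with positive probability, and the first assertion follows after adjusting $\eps$. If $f$ satisfies $\mathrm C(N)$, then so does the model with values $c_pf(p)$, and this gives the second assertion. \qed

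\section{Proof of Theorem \ref{twist}}

The idea is to obtain positivity by adding atoms at which $f(p)=1$ on a whole range of primes. At these atoms the twisted sum is small.

We take $A=1$ and $\eps=1/100$. Let $\mc C$ consist of the sequences $\chi(p)p^{-iu}\mathbf 1_{p\leq X}$ and their complex conjugates, where $X\leq Y$ is an integer, $u\in L^{-2}\mathbb Z$ and $|u|\leq\exp(L^{1/8})$. The set $G$ in Proposition \ref{construction} is then invariant under $z\mapsto\overline z$. By averaging $\nu$ with its reflection, we may assume that all its moments are real.

Let $y_i=2^i\log\ell$ for $0\leq i\leq I$, where $I$ is the least index with $y_I\geq\ell$, and put $y_{-1}=j_0$. For $0\leq i\leq I$ let
$$
\mc P^{(i)}=\{p:\ y_{i-1}<j(p)\leq y_i\},\qquad M_i=\exp(16y_iL/\ell).
$$
By Lemma \ref{count}, Proposition \ref{construction} applies with $\tau=1/M_i$ and gives a measure $\nu_i$. Let $\Delta_i$ be the unit mass at $z=(1,\dots,1)$, and define
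$$
\nu_i^*=\frac{\nu_i+M_i^{-1}\Delta_i}{1+M_i^{-1}}.
$$
All the moments of $\nu_i^*$ lie in $[0,1]$, and those indexed by $\mc R(\mc P^{(i)})$ vanish. For the primes $p\leq N$ with $j(p)>y_I$ we use the measure given by Proposition \ref{construction} with $M=N^4$ and $\tau=0$. Taking all these ranges to be independent, we obtain a model that satisfies $\mathrm O(N)$ and $\mathrm P(N)$.

It remains to bound the sums for $c\in\mc C$. By \eqref{pnt} we have $W\ll\log\log\ell/\ell$ for $i=0$, and $W\ll1/\ell$ in every other range. The sum of the bounds $U(\kappa_2)$ over all the ranges is therefore
$$
\ll\frac{\sqrt{L\log\ell\,\log\log\ell}}{\ell}+\sum_{i=1}^I\frac{\sqrt{y_iL}}{\ell}+\sqrt{\frac L\ell}\ll\sqrt{\frac L\ell}.
$$

We must also allow for the ranges in which $f$ lies at the atom. They contain only primes $p\leq L^4$. The Riemann hypothesis for $L(s,\chi)$ gives the standard estimate
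$$
\sum_{p\leq x}\chi(p)p^{-iu}\log p\ll x^{1/2}\log^2\big(x(|u|+2)\big).
$$
By partial summation, each such range contributes $O(L^{1/4}\ell)$, and there are $O(\log\ell)$ of them.

With \eqref{trivial}, this proves the theorem for $u\in L^{-2}\mathbb Z$. For general $u$, choose a point $u_0$ of this grid with $|u_0|\leq|u|$ and $|u-u_0|\leq L^{-2}$. The function $x^{-i(u-u_0)}$ has total variation at most $1$ on $[1,Y]$, so the result follows by partial summation. \qed

\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{zeta}}
Put $Z=N^{A+1}$ and $B=(\sqrt2+\eps/2)V(N)$. We apply Theorem \ref{main}, with $A+1$ and $\eps/2$, to the sequences
$$
c_p=\mathbf 1_{p\leq X}\bigg(\frac{\log p}{\log Z}\bigg)^kp^{-w_0}.
$$
Here $X$ is either $Z$ or an integer up to $Y$, the integer $k$ satisfies $0\leq k\leq L$, and $w_0\in L^{-2}(\mathbb Z+i\mathbb Z)$ with $0\leq\re w_0\leq3$ and $|\im w_0|\leq3Y$. There are $O(Y^2L^5)$ such sequences, which is admissible.

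If $0\leq\re w\leq2$ and $|\im w|\leq2Y$, the nearest $w_0$ satisfies $|w-w_0|\log Z\ll1/L$. We expand $p^{-(w-w_0)}$ in its Taylor series and estimate the terms with $k>L$ trivially. This gives, with probability one,
\begin{equation}\label{allw}
\Bigg|\sum_{p\leq X}\frac{f(p)}{p^{1/2+w}}\Bigg|\leq Be^{O(1/L)}+o(1)=B+o(1)
\end{equation}
for all such $w$, and for $X\leq Y$ or $X=Z$.

In \eqref{zeta2}, the primes $p\leq L$ contribute $O(\sqrt L/\ell^{n+1})$ and the higher prime powers contribute $O(\ell)$. By \eqref{allw}, the sums of $f(p)p^{-1/2-iu}$ over $L<p\leq x$ are at most $B+O(\sqrt L/\ell)$ for all $x\leq Y$. For $p>L$ the weight $p^{1/2-\sigma}(\log p)^{-n}$ is non-increasing and at most $\ell^{-n}$. Hence \eqref{zeta2} follows from Abel's inequality.

In \eqref{zeta1}, the integers with a prime factor larger than $Z$ contribute $o(1)$. The others give
$$
\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\ \prod_{p\leq Z}\bigg(1-\frac{f(p)}{p^{1/2+iu+w}}\bigg)^{-1}\Gamma(w)\,x^w\,\d w.
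$$
We move the part of the contour with $|\im w|\leq L^2$ to the line $\re w=1/L$. By \eqref{allw}, the product is at most $\exp(B+O(\ell))$ on the new contour. The integral of $|\Gamma(w)x^w|$ is $O(\ell)$ on the segment $\re w=1/L$, and $o(1)$ on the rest of the contour by Stirling's formula. This proves \eqref{zeta1}. \qed

\subsection{Proof of Corollary \ref{heights}}
We apply Theorem \ref{main} with $\sqrt N$ in place of $N$, with $A=1$ and $\eps/2$, to the sequences $\mathbf 1_{p\leq X}$ for $X\leq Y$. Note that $\sqrt2\,V(\sqrt N)\sim V(N)$.

Let $f_1,\dots,f_N$ be independent copies of this model. For $m\neq n$, the sum $\sum_kf_k(m/n)$ has mean at most $\sqrt N$ in modulus. By Hoeffding's inequality, it differs from its mean by more than $\frac12N^{1/2+\eps}$ with probability at most $4\exp(-N^{2\eps}/16)$. There are at most $e^{2Y}$ pairs $(m,n)$, and $Y=N^{o(1)}$. Hence some choice of $f_1,\dots,f_N$ satisfies all the required inequalities strictly, with $f_k(n)$ in place of $n^{-it_k}$.

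These inequalities are finite in number and involve finitely many primes. By Kronecker's theorem we can choose $t_k$ such that $p^{-it_k}$ is as close as we wish to $f_k(p)$ for all of these primes. \qed

\end{document}
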